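\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rm}{\mathbb R}
\newcommand{\Cm}{\mathbb C}
\newcommand{\fS}{\mathfrak S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\sign}{sign}

\title{A short proof of the bulk-interface correspondence\\ by absorbing potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Bal identifies the interface conductivity of a two-dimensional differential Hamiltonian with a bulk-difference invariant, with a Fedosov-H\"ormander integral, and with the index of a Fredholm operator. This paper gives a short proof of that result. Damping the interface modes by an absorbing potential produces a non-vanishing determinant, whose winding number does not depend on the potential. A first choice of potential shows that this integer is the conductivity, a second that it is the integral, and a third that it is the index. The proof covers elliptic and non-elliptic systems at once. The equality with the index requires a condition on an auxiliary domain wall that is absent from the original statement. An explicit $4\times4$ system shows that it is false without one.
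\end{abstract}

\noindent{\bf Keywords}: Bulk-interface correspondence, interface conductivity, absorbing potential, winding number, semiclassical calculus, Fredholm index.

\section{Introduction}
\label{sec:intro}

When two insulators in different topological phases meet along a line, more waves travel along that line in one direction than in the other. Electrons in topological insulators and equatorial waves in a rotating fluid both behave in this way. The corresponding Hamiltonians act on $L^2(\Rm^2;\Cm^n)$ and have the form
\begin{equation}\label{eq:H}
  H = D_x\gamma_1+\gamma_2(y,D_y),\qquad D=\tfrac1i\partial,
\end{equation}
with $\gamma_1$ a constant Hermitian matrix and $\gamma_2$ a differential operator across the interface $y=0$. The standard examples are the Dirac and shallow water systems, with symbols
\begin{equation}\label{eq:models}
  \xi\sigma_1+\zeta\sigma_2+m(y)\sigma_3\qquad\mbox{and}\qquad
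  \begin{pmatrix}0&\xi&\zeta\\ \xi&0&if(y)\\ \zeta&-if(y)&0\end{pmatrix}.
\end{equation}
Here $\sigma_{1,2,3}$ are the Pauli matrices, and the mass $m$ and Coriolis parameter $f$ change sign at the interface. The second system is not elliptic.

We write $\fS[c_-,c_+,s_-,s_+]$ for the set of {\em switch functions}, the smooth real functions equal to $c_-$ on $(-\infty,s_-]$ and to $c_+$ on $[s_+,\infty)$, and $\fS[c_-,c_+]$ for the union over $s_\pm$. The asymmetry of transport near an energy $\alpha$ is measured by the interface conductivity
\begin{equation}\label{eq:sigmaI}
  \sigma_I=\Tr\, i[H,P]\varphi'(H),\qquad i[H,P]=\chi'(x)\gamma_1,
\end{equation}
where $P$ is multiplication by $\chi(x)\in\fS[0,1]$ and $\varphi\in\fS[0,1,\alpha-E_0,\alpha+E_0]$. The main theorem of Bal \cite[section 4.2]{Bal22} equates $2\pi\sigma_I$ with three other quantities: an invariant $W_\alpha$ of the two bulks, an integral of the symbol of $H$ over a three-dimensional sphere, and the index of $F=H-\alpha-i\nu(x)$, where $\nu$ is an auxiliary domain wall.

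\medskip

The proof in \cite{Bal22} represents $\varphi'(H)$ by the Helffer-Sj\"ostrand formula. It then has to control the symbol of the resolvent as the spectral parameter approaches the spectrum, and to convert integrals over the whole phase space into boundary terms. The index of $F$ is taken from the Fedosov-H\"ormander theorem \cite{Fed,Hor}. Semiclassical proofs for other classes of elliptic operators may be found in \cite{Bal23,Drouot,QB}. Faure \cite{Faure} relates spectral flows to Chern numbers by deforming the symbol to a normal form and applying the same index theorem; see also \cite{MF}. More recently, elliptic interface problems were treated by Maslov indices in \cite{Bal26a}, and magnetized systems with flat bands by Douglis-Nirenberg parametrices in \cite{Bal26b}.

\medskip

The objective of this paper is a proof that never approaches the spectrum. Let $A(\xi)$ be the Fourier transform of $H-\alpha$ in $x$. We add a trace-class absorbing potential $K(\xi)\geq0$ that damps the interface modes, so that $A\pm iK$ are invertible, and consider the winding number $w$ of the scalar function
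\[
  \xi\mapsto\det\big((A-iK)(A+iK)^{-1}\big).
\]
The admissible potentials form a convex set, so $w$ does not depend on $K$. When $K$ is a function of $A$, we read off $w=2\pi\sigma_I$ (section \ref{sec:w}). When $K$ is a cutoff in phase space, one Poisson bracket of compactly supported symbols gives the integral over the sphere (section \ref{sec:sc}), which equals $W_\alpha$ by the Stokes formula (section \ref{sec:bulk}). When $K$ is a small constant on the interface modes, $w$ is the index of $F$ (section \ref{sec:index}). We use no pseudo-differential functional calculus, no classification of vector bundles, and no index theorem other than the classical one for Wiener-Hopf operators, which enters only in the last step. The textbook results we need are stated in Appendix \ref{sec:tools}.

Several ingredients have antecedents. Spectral flow is described by the winding of a Cayley transform in \cite{BLP}, and Chern numbers are related to the winding of reflection matrices in \cite{BGO}. That dissipation on the edge of a Chern insulator produces a spectral winding number was observed in the physics literature \cite{NIOS,SGLK}. Faure \cite{Faure} uses a self-adjoint cutoff in phase space to show that the spectrum in the gap is discrete. Finding an integer as the constant term in the expansion of a trace is the method of \cite{Fed,Hor}, and also that of \cite{Bal22}.

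\section{Bulk-interface correspondence}
\label{sec:main}

Let $\gamma_2(y,\zeta)$ be a Hermitian matrix, polynomial in $\zeta$, whose coefficients are smooth with polynomially bounded derivatives. For $0<h\leq1$, its Weyl quantization $\Op_h(\gamma_2)$ is assumed self-adjoint on a domain of $L^2(\Rm_y;\Cm^n)$ containing the Schwartz space. The Hamiltonian $H_h=D_x\gamma_1+\Op_h(\gamma_2)$ is the direct integral of its fibers in $\xi$, and $H=H_1$. With $X=(\xi,y,\zeta)$ and $\omega\in\Rm$, we set
\[
  a(X)=\xi\gamma_1+\gamma_2(y,\zeta)-\alpha,\qquad \sigma_\alpha(\omega,X)=i\omega-a(X),\qquad A(\xi)=\Op_h(a(\xi,\cdot)).
\]
Thus $L:=H_h-\alpha=A(D_x)$. The hypotheses are as follows.
\\[2mm]
(h0) For each multi-index $\beta$, the matrix $(\partial^\beta a)(a+i)^{-1}$ is bounded on $\Rm^3$.
\\[2mm]
(h1) For each non-decreasing $\varphi\in\fS[0,1,\alpha-E_0,\alpha+E_0]$, the operator $i[H_h,P]\varphi'(H_h)$ is trace-class, and $2\pi\sigma_I$ is an integer that does not depend on $h\in(0,1]$.
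\\[2mm]
(h2) On the set $\omega^2+|X|^2\geq R^2$, the matrix $\sigma_\alpha$ is invertible and $\sigma_\alpha^{-1}d\sigma_\alpha$ is bounded. This form tends to $0$ uniformly as $|\zeta|\to\infty$.
\\[2mm]
Hypotheses (h1) and (h2) are those of \cite{Bal22}, and (h0) is what we retain of its symbol classes; see Remark \ref{rem:h0}. Since $\partial_\omega\sigma_\alpha=i$, (h2) implies that $a^{-1}$ is bounded for $|X|\geq R$. By (h1), $\varphi\mapsto2\pi\sigma_I$ is an integer-valued affine function on a convex set. Hence $\sigma_I$ does not depend on $\varphi$.

For a smooth map $g$ with values in $GL_n(\Cm)$, let
\[
  \Theta(g)=\tr\,(g^{-1}dg)^{\wedge3}.
\]
This form is closed since $\tr\,(g^{-1}dg)^{\wedge4}=0$, so its integral over a closed surface is a homotopy invariant of $g$. It is unchanged when $g$ is multiplied by a constant invertible matrix. We orient $\Rm^4$ by $d\omega\wedge d\xi\wedge dy\wedge d\zeta$, and denote by $\Sigma$ the boundary of the ball $\omega^2+|X|^2<R^2$. For $Y>R$, the {\em bulk-difference invariant} is
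\begin{equation}\label{eq:W}
  W_\alpha=\frac1{24\pi^2}\lim_{M_2\to\infty}\lim_{M_1\to\infty}\int_{\omega\in\Rm,\ |\xi|\leq M_1,\ |\zeta|\leq M_2}\Theta(\sigma_\alpha)\Big|^{y=Y}_{y=-Y},
\end{equation}
with orientation $d\omega\wedge d\xi\wedge d\zeta$. We will see that the limits exist and do not depend on $Y$.\footnote{This is the integral in the corollary entitled Bulk Interface Correspondence in \cite[section 4.2]{Bal22}. The two bulks are taken in the opposite order in \cite[section 3]{Bal22}, which changes $W_\alpha$ into $-W_\alpha$.} Finally, for $\nu\in\fS[-\nu_0,\nu_0]$ with $\nu_0>0$, we define $F_h=H_h-\alpha-i\nu(x)$ on the domain of $H_h$.

\begin{theorem}[Bulk-interface correspondence]\label{thm:main}
Assume (h0)-(h2).
\\[1mm]
(i) We have
\[
  2\pi\sigma_I=W_\alpha=\frac1{24\pi^2}\int_\Sigma\tr\,(\sigma_\alpha^{-1}d\sigma_\alpha)^{\wedge3}.
\]
(ii) Let $0<h\leq1$. If $H_h-\alpha-it\nu(x)$ is Fredholm for all $0<t\leq1$, then $\Index F_h=2\pi\sigma_I$.
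\\[1mm]
(iii) The condition in (ii) holds when $h$ and $\|\nu'\|_\infty$ are both small enough. If $\gamma_1$ is invertible, it holds for any given $h$, and in particular for $h=1$, when $\|\nu'\|_\infty$ is small enough.
\end{theorem}

\begin{remark}\label{rem:h0}
The resolvent calculus used in \cite[Appendix E]{Bal22} takes $a\in S(m)$ and $(a+i)^{-1}\in S(m^{-1})$ for an order function $m$, which implies (h0).

Moreover, (h0) follows from (h2) alone when the coefficients of $\gamma_2$ are polynomials in $y$ near $+\infty$ and near $-\infty$. This includes both types of walls considered in \cite{Bal22}, switch functions and linear functions. Indeed, (h2) at $\omega=1$ gives (h0) for $|\beta|=1$ by taking adjoints. By Gronwall's lemma, $X'\mapsto(a(X')+i)(a(X)+i)^{-1}$ is then bounded on boxes of fixed size around $X$, uniformly in $X$. After a translation in $(\xi,\zeta)$, and also in $y$ when $|y|$ is large, these functions lie in a fixed finite-dimensional space, where the uniform norm controls all derivatives.
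\end{remark}

\begin{remark}\label{rem:F}
In \cite{Bal22}, the equality with the index is asserted with no restriction on the slope of $\nu$, under one of two further hypotheses. In that generality it is false, as Appendix \ref{sec:example} shows. Part (iii) gives the correct statement in both cases.

The first hypothesis, (H1'), is that $h$ be small. The argument given for it treats $x$ as a semiclassical variable as well. This amounts to replacing $\nu(x)$ by $\nu(hx)$, to which (iii) applies.

The second, (H2'), is that the symbol of $(1+F^*F)^{-1}$ decay in $(\xi,\zeta)$, where $F=F_1$. This forces $\gamma_1$ to be invertible. Otherwise, take $v\neq0$ in $C_c^\infty(\Rm^2;\ker\gamma_1)$ and $v_k=e^{ikx}v$. Then $\|Fv_k\|$ is bounded, so that $\langle v_k,(1+F^*F)^{-1}v_k\rangle$ cannot tend to $0$.
\end{remark}

The next four sections prove the theorem.

\section{Absorbing potentials and interface conductivity}
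\label{sec:w}

In this section $h$ is fixed. For $E>0$, let $Q_E(\xi)$ be the spectral projector of $A(\xi)$ on $[-E,E]$. We say that $H_h$ is {\em $E$-confined} if the rank of $Q_E(\xi)$ is bounded in $\xi$ and vanishes for large $|\xi|$. We assume this property here; it is verified in Lemmas \ref{lem:inverse} and \ref{lem:confined}.

An {\em absorbing potential} is a family $K(\xi)\geq0$ of trace-class operators on $L^2(\Rm_y;\Cm^n)$ that is continuous in trace norm, vanishes for large $|\xi|$, and satisfies $\ker K(\xi)\cap\ker A(\xi)=\{0\}$ for all $\xi$.

\begin{lemma}\label{lem:w}
For each absorbing potential, the operators $A\pm iK$ are invertible. The winding number $w$ of $\xi\mapsto\det S_K(\xi)$, where
\[
  S_K=(A-iK)(A+iK)^{-1}=1-2iK(A+iK)^{-1},
\]
does not depend on $K$.
\end{lemma}
\begin{proof}
Since $A$ is self-adjoint and Fredholm, $A\pm iK$ is Fredholm of index $0$. If $(A\pm iK)v=0$, then $\langle v,Kv\rangle=0$ by taking imaginary parts, so that $Kv=Av=0$ and $v=0$. Thus $\det S_K$ is continuous, never vanishes, and equals $1$ for large $|\xi|$. The segment between two absorbing potentials consists of absorbing potentials, and $\det S_K$ varies continuously along it.
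\end{proof}

Our first choice is $K=\psi(A)$. Here $\psi$ is a smooth function supported in $|\lambda|<\min(E,E_0)$, equal to $1$ on an interval $[-\delta,\delta]$, and non-increasing in $|\lambda|$. The family $\psi(A(\xi))$ is norm continuous and has bounded rank, so it is an absorbing potential.

We will use the following identity for scalar functions $\eta_j\in L^2\cap L^\infty$ and bounded families $T_j(\xi)$ with square-integrable Hilbert-Schmidt norm. The operator $\eta_j(x)T_j(D_x)$ has kernel $\eta_j(x)\check T_j(x-x')$. By Plancherel's formula, it is Hilbert-Schmidt and
\begin{equation}\label{eq:HS}
  \Tr\,\big(\eta_1T_1(D_x)\big)^*\big(\eta_2T_2(D_x)\big)=\frac1{2\pi}\int_\Rm\bar\eta_1\eta_2\,dx\int_\Rm\Tr\,T_1^*T_2\,d\xi.
\end{equation}

\begin{proposition}\label{prop:sigma}
If (h1) holds and $H_h$ is $E$-confined, then $2\pi\sigma_I=w$.
\end{proposition}
\begin{proof}
We compute $\sigma_I$ with the non-decreasing switch function
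\[
  \varphi(\alpha+\lambda)=1-\tfrac1\pi\arg(\lambda+i\psi(\lambda)),\qquad\mbox{for which}\quad S_{\psi(A)}=e^{2\pi i\varphi(\alpha+A)}.
\]
Let $\eta$ be the indicator function of the support of $\chi'$. Since $\varphi'(H_h)=\varphi'(H_h)Q_E(D_x)$, cyclicity of the trace and \eqref{eq:HS} give
\[
  2\pi\sigma_I=2\pi\Tr\,\big(\eta Q_E(D_x)\big)^*\big(\chi'\gamma_1\varphi'(H_h)\big)=\int_\Rm\Tr\,\gamma_1\varphi'(\alpha+A(\xi))\,d\xi.
\]
Locally in $\xi$, the eigenvalues of $A(\xi)$ in the support of $\psi$ lie on finitely many analytic branches $\lambda_j$, with orthonormal eigenvectors $e_j$ and $\lambda_j'=\langle e_j,\gamma_1e_j\rangle$; see (T3) in Appendix \ref{sec:tools}. The last integrand is therefore
\[
  \sum_j\lambda_j'\,\varphi'(\alpha+\lambda_j)=\frac1{2\pi i}\partial_\xi\log\det S_{\psi(A)},
\]
whose integral is $w$.
\end{proof}

\section{Semiclassical computation of the winding number}
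\label{sec:sc}

Let $\rho\in C_c^\infty(\Rm^3)$ be real, non-zero exactly on an open ball, and such that $\kappa:=\rho^2>R$ for $|X|\leq R$. Our second choice of potential, and the symbols associated with it, are
\[
  K(\xi)=\Op_h(\rho(\xi,\cdot))^2,\qquad g_\pm=a\pm i\kappa,\qquad u=g_-g_+^{-1}=1-2i\kappa g_+^{-1}.
\]
The matrices $g_\pm^{-1}$ are bounded on $\Rm^3$ by (h2), and $u-1$ has compact support. In this section, operator remainders are measured in operator norm and are uniform in $\xi$.

\begin{lemma}\label{lem:inverse}
For small $h$, the operators $A\pm iK$ are invertible and
\[
  (A\pm iK)^{-1}=\Op_h(g_\pm^{-1})+O(h).
\]
Moreover, $H_h$ is $E$-confined for some $E$ independent of $h$, and $K$ is an absorbing potential.
\end{lemma}
\begin{proof}
Let $g=g_\pm$. Since $(a+i)g^{-1}$ is bounded, so are all the $(\partial^\beta g)g^{-1}$ by (h0). Each derivative of $g^{-1}$ equals $g^{-1}$ times a polynomial in these matrices. Thus $g^{-1}$ and all products $\partial^\beta a\,\partial^{\beta'}g^{-1}$ belong to $S(1)$, uniformly in $\xi$.

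Let $G=g^{-1}(\xi,y,hD_y)$ be the standard quantization of $g^{-1}$. As $A$ is a differential operator, Leibniz's rule shows that the standard symbol of $AG$ is the finite sum
\[
  \sum_{j,k\geq0}\frac{(-ih)^{j+k}}{2^j\,j!\,k!}\,(\partial_y^j\partial_\zeta^{j+k}a)\,\partial_y^kg^{-1}=ag^{-1}+O_{S(1)}(h).
\]
By (T1), $(A\pm iK)G=1+O(h)$ on the Schwartz space, and hence on $L^2$ since $A$ is closed. For small $h$, both operators $A\pm iK$ are thus onto. Being adjoint to each other, they are invertible, with inverse $G+O(h)=\Op_h(g^{-1})+O(h)$.

In particular, $\|(A+iK)v\|\geq2E\|v\|$ for some $E>0$ independent of $(h,\xi)$. On the range of $Q_E$, this gives $\|Kv\|\geq E\|v\|$. The rank of $Q_E(\xi)$ is then at most $E^{-2}\Tr K(\xi)^2$, which is bounded and compactly supported in $\xi$ by (T2). The same inequality shows that $K$ is injective on $\ker A$.
\end{proof}

\begin{proposition}\label{prop:FH}
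As $h\to0$, we have $\displaystyle w=\frac1{24\pi^2}\int_\Sigma\Theta(\sigma_\alpha)+O(h)$.
\end{proposition}
\begin{proof}
Let $U(\xi)=\Op_h(u(\xi,\cdot))$ and $\theta_j=u^{-1}\partial_ju$ for $j=\xi,y,\zeta$. Since $\{u^{-1},u\}=[\theta_y,\theta_\zeta]$, (T1) shows that $U$ is invertible for small $h$, with
\[
  U^{-1}=\Op_h\big(u^{-1}+\tfrac{ih}2[\theta_y,\theta_\zeta]u^{-1}\big)+O(h^2).
\]
By Lemma \ref{lem:inverse}, $S_K=U+O(h)$. The operators on the segment from $S_K$ to $U$ are thus invertible. They are trace-class perturbations of the identity, equal to it for large $|\xi|$. Hence $w$ is the winding number of $\det U$. The trace norm of $\partial_\xi U$ is $O(h^{-1})$, and (T2) gives
\[
  w=\frac1{2\pi i}\int_\Rm\Tr\,U^{-1}\partial_\xi U\,d\xi
   =\frac1{4\pi^2ih}\int_{\Rm^3}\tr\theta_\xi\,dX+\frac1{8\pi^2}\int_{\Rm^3}\tr\,\theta_\xi[\theta_y,\theta_\zeta]\,dX+O(h).
\]
The first term vanishes. Indeed, $\frac1{2\pi i}\int\tr\theta_\xi\,d\xi$ is the winding number of $\det u(\cdot,y,\zeta)$, which is continuous in $(y,\zeta)$ and zero for large $(y,\zeta)$. The second term is $\frac1{24\pi^2}\int_{\Rm^3}\Theta(u)$ for the orientation $d\xi\wedge dy\wedge d\zeta$.

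It remains to relate this integral to $\Sigma$. Let
\[
  \Phi(\omega,X)=(a(X)-i\omega)\,g_+(X)^{-1}.
\]
Replacing $g_+(X)$ by $g_+(sX)$, $0\leq s\leq1$, deforms $\Phi$ on $\Sigma$ into $\sigma_\alpha$ times a constant matrix. Thus $\int_\Sigma\Theta(\sigma_\alpha)=\int_\Sigma\Theta(\Phi)$. The domain $|\omega|<\kappa(X)$ contains $\Sigma$, and $\Phi$ is invertible on and outside $\Sigma$. By the Stokes formula, we may replace $\Sigma$ by the boundary of this domain, which consists of two graphs. On the lower graph $\omega=-\kappa$, we have $\Phi=1$. On the upper graph $\omega=\kappa$, which is oriented by $d\xi\wedge dy\wedge d\zeta$, we have $\Phi=u$. Therefore $\int_\Sigma\Theta(\sigma_\alpha)=\int_{\Rm^3}\Theta(u)$.
\end{proof}

For small $h$, Proposition \ref{prop:sigma} gives $w=2\pi\sigma_I$, which does not depend on $h$. Letting $h\to0$, we conclude that
\begin{equation}\label{eq:FH}
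  2\pi\sigma_I=\frac1{24\pi^2}\int_\Sigma\Theta(\sigma_\alpha).
\end{equation}

\section{Bulk-difference invariant}
\label{sec:bulk}

This section involves only matrices. For $|X|\geq R$, let $\Pi(X)$ be the projector onto the negative spectrum of $a(X)$. At a given point, we work in an orthonormal eigenbasis of $a$, with eigenvalues $\lambda_j$. Differentiating $[a,\Pi]=0$ and $\Pi^2=\Pi$ gives
\begin{equation}\label{eq:dPi}
  (d\Pi)_{jk}=-\frac{(da)_{jk}}{|\lambda_j-\lambda_k|}\quad\mbox{if }\lambda_j\lambda_k<0,\qquad (d\Pi)_{jk}=0\quad\mbox{otherwise}.
\end{equation}
The part of $\Theta(\sigma_\alpha)$ that contains $d\omega$ is
\[
  3i\,d\omega\wedge\sum_{j,k}\frac{(da)_{jk}\wedge(da)_{kj}}{(i\omega-\lambda_j)^2(i\omega-\lambda_k)}.
\]
By residues, the integral of $(i\omega-\lambda_j)^{-2}(i\omega-\lambda_k)^{-1}$ over $\omega\in\Rm$ is $2\pi\sign(\lambda_j)(\lambda_j-\lambda_k)^{-2}$ if $\lambda_j\lambda_k<0$, and $0$ otherwise. For any compact oriented surface $\Gamma$ in $|X|\geq R$, we deduce that
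\begin{equation}\label{eq:berry}
  \frac1{24\pi^2}\int_{\Rm\times\Gamma}\Theta(\sigma_\alpha)=\frac1{2\pi i}\int_\Gamma\tr\,\Pi\,d\Pi\wedge d\Pi.
\end{equation}
In particular, \eqref{eq:W} is the difference of the Chern integrals of the two bulks.

\begin{proposition}\label{prop:W}
Under (h2), we have $\displaystyle W_\alpha=\frac1{24\pi^2}\int_\Sigma\Theta(\sigma_\alpha)$.
\end{proposition}
\begin{proof}
Let $\Omega$ be the box $|\xi|\leq M_1$, $|y|\leq Y$, $|\zeta|\leq M_2$, with $M_{1,2}>R$. For $X\in\Omega$, we have $\Theta(\sigma_\alpha)=O(|\omega|^{-3})$ as $|\omega|\to\infty$. By the Stokes formula, $\Sigma$ may thus be replaced by the boundary of $\Rm\times\Omega$. The faces $y=\pm Y$ give the integral in \eqref{eq:W}. We show that the other faces do not contribute in the limit.

{\em Faces $\xi=\pm M_1$.} The matrix $\sigma_\alpha^{-1}$ is rational in $\xi$ and bounded by $C(1+|\omega|)^{-1}$ for $|\xi|\geq R$. It therefore has the same limit at $\xi=+\infty$ and $\xi=-\infty$. The derivatives of $\sigma_\alpha$ do not depend on $\xi$. By dominated convergence, these two faces, which have opposite orientations, cancel as $M_1\to\infty$.

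{\em Faces $\zeta=\pm M_2$.} By \eqref{eq:berry}, each contributes at most
\[
  C\int_{-Y}^Y\int_\Rm|\partial_y\Pi|\,|\partial_\xi\Pi|\,d\xi\,dy.
\]
Since $|\lambda_j-\lambda_k|\geq|\lambda_j|$ in \eqref{eq:dPi}, we have $|\partial_y\Pi|\leq C|a^{-1}\partial_ya|$, which tends to $0$ uniformly as $M_2\to\infty$ by (h2). It is thus enough to bound $\int|\partial_\xi\Pi|\,d\xi$ independently of the matrix $b=\gamma_2(y,\zeta)-\alpha$.

Now $\Pi$ is the only orthogonal projector that commutes with $a=\xi\gamma_1+b$ and satisfies $a(1-2\Pi)>0$. The real or imaginary part $q$ of any of its entries is therefore a semialgebraic function of $(b,\xi)$. By (T4), each of the sets $\{\xi:\pm\partial_\xi q>0\}$ is a union of at most $N$ intervals, with $N$ independent of $b$. Since $|q|\leq1$, we get $\int|\partial_\xi q|\,d\xi\leq4N$.
\end{proof}

Together with \eqref{eq:FH}, this proves part (i) of the theorem.

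\begin{remark}
The decay in (h2) was used only to show that $\partial_y\Pi\to0$ as $|\zeta|\to\infty$, uniformly for $\xi\in\Rm$ and $|y|\leq Y$. It may be replaced by this weaker property throughout. This matters for the shallow water system in \eqref{eq:models}, where $\sigma_\alpha^{-1}$ has the eigenvalue $(\alpha+i\omega)^{-1}$ and does not decay in $\zeta$. For $\alpha\neq0$ and large $|\zeta|$, the projector $\Pi$ is then a smooth function of the direction of $(\xi,\zeta,f)$, so that $|\partial_y\Pi|\leq C|f'|/|\zeta|$.
\end{remark}

\section{Index of the Fredholm operator}
\label{sec:index}

We fix $h\in(0,1]$, recall that $L=H_h-\alpha$, and set $F^t=L-it\nu(x)$, so that $F^1=F_h$.

\begin{proposition}\label{prop:index}
Let $H_h$ be $E$-confined. For small $t>0$, the operator $F^t$ is Fredholm with index $w$. If $|\gamma_1|\,\|\nu'\|_\infty<E^2$, then $F^t$ is Fredholm for all $0<t\leq1$.
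\end{proposition}
\begin{proof}
Write $\nu=\nu_0(2p-1)$ with $p\in\fS[0,1]$, and let $\eps=t\nu_0$. Then
\[
  F^t(L+i\eps)^{-1}=1+p\,(C_\eps-1),\qquad C_\eps=(L-i\eps)(L+i\eps)^{-1}.
\]
Our third choice of potential is $K=\eps\psi(A)$, with $\psi$ as in section \ref{sec:w}. The unitary operators $S=S_K(D_x)$ and $C_\eps$ are functions of $L$ that agree on $[-\delta,\delta]$ and are within $2\eps/\delta$ of $1$ elsewhere. Thus $\|C_\eps-S\|\leq4\eps/\delta$. Let $p_0$ be the indicator function of $x>0$. By \eqref{eq:HS}, $(p-p_0)(S-1)$ is compact. Hence
\[
  F^t(L+i\eps)^{-1}=(p_0S+1-p_0)+\mbox{compact}+O(\eps).
\]
By (T5), the Wiener-Hopf operator $p_0S+1-p_0$ is unitary modulo compact operators and has index $w$. A perturbation of norm less than $1$ leaves it Fredholm with the same index. This proves the first claim.

For the second, let $\eta$ be the indicator function of a bounded interval outside of which $|\nu|=\nu_0$, and let $Q=Q_E(D_x)$. Since $\eta Q$ is compact by \eqref{eq:HS}, there is a compact operator $Z$ such that
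\[
  \|Lv\|^2\geq E^2\|\eta(1-Q)v\|^2=E^2\|\eta v\|^2+\langle v,Zv\rangle .
\]
Using $i[L,\nu]=\nu'\gamma_1$, we obtain for $0<|t|\leq1$ that
\begin{align*}
  \|F^tv\|^2&=\|Lv\|^2+t^2\|\nu v\|^2-t\langle v,\nu'\gamma_1v\rangle\\
  &\geq\big(E^2-|\gamma_1|\,\|\nu'\|_\infty\big)\|\eta v\|^2+t^2\nu_0^2\|(1-\eta)v\|^2+\langle v,Zv\rangle.
\end{align*}
So $F^t$ and its adjoint $F^{-t}$ are bounded below on subspaces of finite codimension, and $F^t$ is Fredholm.
\end{proof}

For small $h$, confinement was obtained in Lemma \ref{lem:inverse}. For other values of $h$, it follows from (h1).

\begin{lemma}\label{lem:confined}
Assume (h1). If $\gamma_1$ is invertible, or if $F_h$ is Fredholm, then $H_h$ is $E$-confined for some $E>0$.
\end{lemma}
\begin{proof}
Suppose that $H_h$ is not $E$-confined for any $E$. For each $k$, we then find $\xi_k$ and a unit vector $e_k$ with $\|A(\xi_k)e_k\|\leq1/k$, such that either $|\xi_k|>k$ or $e_k$ is orthogonal to the first $k$ elements of a fixed orthonormal basis. For any $\phi\in C_c^\infty(\Rm)$, the functions $v_k=e^{i\xi_kx}\phi(x)e_k(y)$ tend weakly to $0$, and
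\[
  \|Lv_k\|\leq\|\phi'\|\,\|\gamma_1e_k\|+o(1).
\]
Let $Q=Q_{E_0/2}(D_x)$. Hypothesis (h1), with $\varphi'>0$ on $[\alpha-E_0/2,\alpha+E_0/2]$, shows that $\chi'\gamma_1Q$ is compact. Since $\|(1-Q)v_k\|\leq2\|Lv_k\|/E_0$, we get
\[
  \|\chi'\phi\|\,\|\gamma_1e_k\|=\|\chi'\gamma_1v_k\|\leq C\|\phi'\|\,\|\gamma_1e_k\|+o(1),
\]
with $C$ independent of $\phi$. Choosing $\phi=1$ on the support of $\chi'$, with $\|\phi'\|$ small, gives $\gamma_1e_k\to0$. Thus $\gamma_1$ is not invertible.

It also follows that $Lv_k\to0$, and so $\|F_hv_k\|\to\|\nu\phi\|$, for every $\phi$. This limit is arbitrarily small when $\|\phi\|=1$ and $\phi$ is concentrated near a zero of $\nu$. Since the $v_k$ are then unit vectors tending weakly to $0$, the operator $F_h$ is not Fredholm.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Under the condition in (ii), $H_h$ is confined by Lemma \ref{lem:confined}. The index of $F^t$ does not depend on $t\in(0,1]$, and equals $w=2\pi\sigma_I$ by Propositions \ref{prop:index} and \ref{prop:sigma}. Part (iii) follows from the second claim of Proposition \ref{prop:index}, with $E$ given by Lemma \ref{lem:inverse} or by Lemma \ref{lem:confined}.
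\end{proof}

\section{Conclusions}

The conductivity, the Fedosov-H\"ormander integral and the Fredholm index are three evaluations of one winding number. Absorption makes the fiber operators invertible at the energy of interest, so that a single approximate inverse replaces the functional calculus. The only trace that has to be expanded involves compactly supported symbols, which is why flat bands require no separate treatment. Like the theorem it proves, the argument concerns Hamiltonians invariant by translation along the interface. For the stability of $\sigma_I$ under perturbations that break this invariance, we refer to \cite{Bal22,QB}.

\appendix

\section{A steep auxiliary wall changes the index}
\label{sec:example}

Let $\sigma_j$ and $\tau_j$ be two commuting sets of Pauli matrices on $\Cm^4$. Let $\mu\in\fS[-1,1]$ be non-decreasing with $\mu(y)=y$ near $0$. We take $\alpha=0$ and
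\[
  H_h=(D_x+3\tau_3)\sigma_1+hD_y\sigma_2+(\mu(y)+c\tau_1)\sigma_3,\qquad c=2,\qquad \nu(x)=s\mu(x).
\]
We show that $2\pi\sigma_I=-2$, while $F_h$ is invertible for large $s$ and all $h$.

\medskip\noindent{\bf Conductivity.}
The symbol is $a=a_0+\zeta\sigma_2$, where $a_0$ anticommutes with $\sigma_2$, so that $a^2=a_0^2+\zeta^2$. In a suitable eigenbasis of $\sigma_2$, the matrix $a_0$ is off-diagonal with blocks $\xi+3\tau_3\pm i(\mu+c\tau_1)$, whose determinants are $(\xi\pm i\mu)^2-(9-c^2)$. For $0\leq c\leq2$, the symbol is thus singular only at the two points $y=\zeta=0$, $\xi^2=9-c^2$.

The operator is elliptic, with gapped bulks that have constant coefficients. It satisfies (h0), (h2) and (H2'), as well as (h1) by \cite[section 4.1]{Bal22}. The integral in \eqref{eq:FH} does not depend on $c\in[0,2]$. For $c=0$, we find two copies of the Dirac system in \eqref{eq:models}, shifted in $\xi$, each of which contributes $-1$. Hence $2\pi\sigma_I=-2$.

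\medskip\noindent{\bf Index.}
Conjugation by $e^{3i\tau_3x}$ transforms $F_h$ into $M+B+V$, where
\[
  M=D_x\sigma_1-is\mu(x),\qquad B=hD_y\sigma_2+(\mu(y)+2\tau_1)\sigma_3,\qquad V=2(e^{6i\tau_3x}-1)\tau_1\sigma_3.
\]
We have ${\rm Re}\,\langle\tau_1\sigma_3v,Bv\rangle=\langle v,(2+\mu(y)\tau_1)v\rangle\geq\|v\|^2$, so that $\|Bv\|\geq\|v\|$. Since $M^*B+BM=0$,
\[
  \|(M+B)v\|^2=\|Mv\|^2+\|Bv\|^2\geq\|Mv\|^2+\|v\|^2.
\]
The imaginary part of $\langle\mu(x)v,Mv\rangle$ gives
\[
  s\|\mu(x)v\|^2\leq\|v\|\,\|Mv\|+\tfrac12\|\mu'\|_\infty\|v\|^2\leq C\|(M+B)v\|^2.
\]
As $|V(x)|\leq C|\mu(x)|$, we obtain $\|Vv\|\leq Cs^{-1/2}\|(M+B)v\|$, and therefore $\|F_hv\|\geq\frac12\|v\|$ for large $s$. The same estimates hold for $F_h^*$. Thus $F_h$ is invertible and $\Index F_h=0\neq2\pi\sigma_I$.

The normalization $\nu(x)=x$ for $|x|\leq R$ suggested in \cite{Bal22} does not restore the equality. Dilating $x$ by $\sqrt s$ and dividing $F_h$ by $\sqrt s$ produces an example of the same type with $\nu(x)=\sqrt s\,\mu(x/\sqrt s)$, which has this normalization for large $s$.

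\section{Semiclassical calculus and other classical results}
\label{sec:tools}

We denote by $S(1)$ the smooth matrix-valued functions of $(y,\zeta)$ that are bounded with all their derivatives. The Weyl quantization is
\[
  \Op_h(p)v(y)=\frac1{2\pi h}\int_{\Rm^2}e^{i(y-y')\zeta/h}\,p\big(\tfrac{y+y'}2,\zeta\big)v(y')\,dy'd\zeta.
\]
The standard quantization $p(y,hD_y)$ is obtained by evaluating $p$ at $(y,\zeta)$ instead. We set $\{p,q\}=\partial_\zeta p\,\partial_yq-\partial_yp\,\partial_\zeta q$.

\medskip\noindent{\bf (T1) Composition} \cite[Chapter 7]{DS}, \cite[Chapter 4]{Zw}. For $p,q\in S(1)$, both quantizations preserve the Schwartz space and are bounded on $L^2$ uniformly in $h$. In operator norm,
\[
  p(y,hD_y)=\Op_h(p)+O(h),\qquad \Op_h(p)\Op_h(q)=\Op_h\big(pq+\tfrac h{2i}\{p,q\}\big)+O(h^2).
\]
These bounds are uniform on bounded subsets of $S(1)$.

\medskip\noindent{\bf (T2) Traces and determinants} \cite[Chapter 9]{DS}, \cite{Simon}. For $q\in C_c^\infty$, the trace norm of $\Op_h(q)$ is at most $Ch^{-1}$ times the sum of the $L^1$ norms of finitely many derivatives of $q$. For $p\in S(1)$,
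\[
  \Tr\,\Op_h(p)\Op_h(q)=\frac1{2\pi h}\int_{\Rm^2}\tr\,pq\,dy\,d\zeta.
\]
For $U-1$ trace-class, $\det U$ is continuous in trace norm and is non-zero exactly when $U$ is invertible. Along a path of such invertible operators that is $C^1$ in trace norm, $\partial\log\det U=\Tr\,U^{-1}\partial U$.

\medskip\noindent{\bf (T3) Rellich's theorem} \cite[Chapter VII]{Kato}. Let $A(\xi)=A(0)+\xi\gamma_1$ be self-adjoint with $\gamma_1$ bounded. A finite system of isolated eigenvalues of finite multiplicity of $A(\xi_0)$ continues near $\xi_0$ into analytic branches with analytic orthonormal eigenvectors. These branches account for all the nearby spectrum.

\medskip\noindent{\bf (T4) Semialgebraic sets} \cite[Chapters 2 and 3]{vdD}. The partial derivatives of a smooth semialgebraic function are semialgebraic. If $\mathcal A\subset\Rm^d\times\Rm$ is semialgebraic, the number of connected components of $\{\xi:(b,\xi)\in\mathcal A\}$ is bounded independently of $b\in\Rm^d$.

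\medskip\noindent{\bf (T5) Wiener-Hopf operators} \cite{BS,GK}. Let $S(\xi)$ be a continuous unitary matrix function that tends to $1$ at $\pm\infty$, and let $p_0$ be the indicator function of $x>0$. Then $[p_0,S(D_x)]$ is compact, so that $p_0S(D_x)+1-p_0$ is unitary modulo compact operators. Its index is the winding number of $\det S$. The sign may be checked on $S=(\xi-i)/(\xi+i)$, for which the operator is $(D_x-i\sign x)(D_x+i)^{-1}$ and has index $1$.

The statement extends to unitary $S(\xi)$ such that $S-1$ is compactly supported and continuous in trace norm. Indeed, let $\pi_N$ be orthogonal projectors of finite rank increasing to the identity. Then $1+\pi_N(S-1)\pi_N$ and its unitary polar factor converge to $S$ in trace norm, uniformly in $\xi$. Compactness of the commutator, the index and the winding number all pass to the limit.

\begin{thebibliography}{99}\small

\bibitem{Bal22} G. Bal, {\em Topological invariants for interface modes}, Comm. Partial Differential Equations 47 (2022); arXiv:1906.08345.

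\bibitem{Bal23} G. Bal, {\em Topological charge conservation for continuous insulators}, J. Math. Phys. 64 (2023); arXiv:2106.08480.

\bibitem{Bal26a} G. Bal, {\em A bulk--edge correspondence for two-dimensional self-adjoint boundary and interface problems}, arXiv:2610.05616.

\bibitem{Bal26b} G. Bal, {\em Interface currents of magnetized differential systems: quantization and bulk--interface correspondence}, arXiv:2611.29719.

\bibitem{BLP} B. Booss-Bavnbek, M. Lesch and J. Phillips, {\em Unbounded Fredholm operators and spectral flow}, Canad. J. Math. 57 (2005).

\bibitem{BS} A. B\"ottcher and B. Silbermann, {\em Analysis of Toeplitz Operators}, 2nd ed., Springer, 2006.

\bibitem{BGO} G. Br\"aunlich, G. M. Graf and G. Ortelli, {\em Equivalence of topological and scattering approaches to quantum pumping}, Comm. Math. Phys. 295 (2010).

\bibitem{DS} M. Dimassi and J. Sj\"ostrand, {\em Spectral Asymptotics in the Semi-Classical Limit}, Cambridge University Press, 1999.

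\bibitem{vdD} L. van den Dries, {\em Tame Topology and O-minimal Structures}, Cambridge University Press, 1998.

\bibitem{Drouot} A. Drouot, {\em Microlocal analysis of the bulk-edge correspondence}, Comm. Math. Phys. 383 (2021); arXiv:1909.10474.

\bibitem{Faure} F. Faure, {\em Manifestation of the topological index formula in quantum waves and geophysical waves}, arXiv:1901.10592.

\bibitem{Fed} B. V. Fedosov, {\em Direct proof of the formula for the index of an elliptic system in Euclidean space}, Funct. Anal. Appl. 4 (1970).

\bibitem{GK} I. C. Gohberg and M. G. Krein, {\em Systems of integral equations on a half line with kernels depending on the difference of arguments}, Amer. Math. Soc. Transl. (2) 14 (1960).

\bibitem{Hor} L. H\"ormander, {\em The Analysis of Linear Partial Differential Operators III}, Springer, 1985, section 19.3.

\bibitem{Kato} T. Kato, {\em Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

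\bibitem{MF} L. Monnier and F. Faure, {\em Topological index formula in physical waves: spectral flow, Chern index and topological contacts}, arXiv:2510.25317.

\bibitem{NIOS} D. Nakamura, K. Inaka, N. Okuma and M. Sato, {\em Universal platform of point-gap topological phases from topological materials}, arXiv:2304.08110.

\bibitem{QB} S. Quinn and G. Bal, {\em Approximations of interface topological invariants}, arXiv:2112.02686.

\bibitem{SGLK} F. Schindler, K. Gu, B. Lian and K. Kawabata, {\em Hermitian bulk -- non-Hermitian boundary correspondence}, arXiv:2304.03742.

\bibitem{Simon} B. Simon, {\em Trace Ideals and Their Applications}, 2nd ed., American Mathematical Society, 2005.

\bibitem{Zw} M. Zworski, {\em Semiclassical Analysis}, American Mathematical Society, 2012.

\end{thebibliography}

\end{document}
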